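\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title[Nodal deficiency on the hemisphere]{A short proof of the nodal deficiency of random spherical harmonics on the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic laws of Cammarota, Marinucci and Wigman for the zero density of random Dirichlet eigenfunctions on the hemisphere, both near the equator and away from it. The density is a multiple of the perimeter of an explicit ellipse, which is almost flat in the first regime and almost round in the second. No Bessel functions or matrix expansions are needed. The error terms originally stated are too small to be true; we show this, and prove the laws with correct error terms, the long range one on the whole hemisphere. The logarithmic deficiency of the expected nodal length follows unchanged.
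\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal length and boundary-adapted waves}

The nodal length $\Lc(f)$ of a function $f$ on a surface is the length of $f^{-1}(0)$. For a Laplace eigenfunction with eigenvalue $\lambda$, Yau's conjecture predicts that it has order $\sqrt\lambda$, as is known for real analytic metrics \cite{DF}. Finer questions are usually asked for Gaussian models.

To measure the influence of a boundary, Berry \cite{Berry} considered monochromatic random waves that vanish along a line. At wavenumber $1$, their zero density tends to $\frac1{2\pi}$ at the line, and to the isotropic value $\frac1{2\sqrt2}$ far from it. The latter convergence is slow, and leaves a negative logarithmic term in the expected nodal length. Related results are available in higher dimensions \cite{GL} and on the square \cite{CKW}. This note concerns the spherical version, due to Cammarota, Marinucci and Wigman \cite{CMW}.

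\subsection{Random spherical harmonics on the hemisphere}

We use spherical coordinates $(\theta,\phi)$, in which the hemisphere is $\{\theta\le\pi/2\}$. Let $\ell\ge1$ and $\lambda=\ell(\ell+1)$, and let $\{Y_{\ell,m}\}_{|m|\le\ell}$ be the standard real orthonormal basis of spherical harmonics of degree $\ell$. Those with $\ell+m$ odd vanish on the equator, and the model of \cite{CMW} is
\begin{equation}\label{eq:model}
T_\ell(x)=\sqrt{\frac{8\pi}{2\ell+1}}\sum_{\substack{|m|\le \ell\\ \ell+m\text{ odd}}}a_{\ell,m}Y_{\ell,m}(x),
\end{equation}
with $a_{\ell,m}$ independent standard Gaussians. Write $P_\ell$ for the Legendre polynomial, $d$ for the spherical distance, and $\overline y$ for the reflection of $y$ in the equator. We reprove the following formula of \cite{CMW} in Appendix \ref{app}.

\begin{proposition}\label{prop:cov}
One has
\[
r_\ell(x,y):=\E[T_\ell(x)T_\ell(y)]=P_\ell(\cos d(x,y))-P_\ell(\cos d(x,\overline y)).
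\]
\end{proposition}

The zero density
\begin{equation}\label{eq:K}
K_{1,\ell}(x)=\frac{\E\big[\|\nabla T_\ell(x)\|\,\big|\,T_\ell(x)=0\big]}{\sqrt{2\pi\var(T_\ell(x))}}
\end{equation}
is independent of $\phi$. We regard it as a function of $\psi=\ell(\pi-2\theta)$.

\subsection{Principal results: the zero density in the two regimes}

Put
\[
t=\frac\psi\ell=\pi-2\theta,\qquad \rho=\ell\sin t,\qquad \omega=\Big(\ell+\frac12\Big)t-\frac\pi4,
\]
and $\log^+=\max(\log,0)$. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless indicated otherwise.

\begin{theorem}\label{thm:main}
Let $\ell\ge1$.
\begin{enumerate}
\item Uniformly for $0<\psi<\pi\ell$,
\begin{equation}\label{eq:far}
K_{1,\ell}(\psi)=\frac{\sqrt{\ell(\ell+1)}}{2\sqrt2}\left[1+\sqrt{\frac2{\pi\rho}}\cos\omega-\frac1{16\pi\rho}+\frac{15}{16\pi\rho}\cos2\omega+O(\rho^{-3/2})\right].
\end{equation}
\item Uniformly for $0<\psi\le\pi\ell-1$,
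\begin{equation}\label{eq:near}
K_{1,\ell}(\psi)=\frac\ell{2\pi}\left[1+\frac{\psi^2}{288}\log^+\frac1\psi+O(\ell^{-1})+O(\psi^2)\right].
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{CMW} with its error terms corrected. There, \eqref{eq:far} is stated for $C<\psi<\pi\ell$, with $\psi$ in place of $\rho$ and with the remainder $O(\psi^{-3/2}\ell^{-2})$ outside the bracket. Also, \eqref{eq:near} is stated without the logarithmic term and without a restriction on $\psi$. \emph{Read literally, both of those statements are false}, as we show in section \ref{sec:errors}.

The main terms of \cite{CMW} are recovered as follows. If $\eta>0$ and $1\le\psi\le(\pi-\eta)\ell$, then $\rho^{-1}=\psi^{-1}(1+O_\eta(\psi^2\ell^{-2}))$. In this range \eqref{eq:far} therefore holds with $\psi$ in place of $\rho$, and with the error
\[
O_\eta(\psi^{-3/2}+\psi^{3/2}\ell^{-2})
\]
inside the bracket. This is the error that appears in the intermediate estimate \cite[(4.1)]{CMW}. The application to the nodal length, \cite[Corollary 1.3]{CMW}, needs no change.

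\begin{corollary}\label{cor:length}
As $\ell\to\infty$,
\[
\E[\Lc(T_\ell)]=2\pi\frac{\sqrt{\ell(\ell+1)}}{2\sqrt2}-\frac{\log\ell}{32\sqrt2}+O(1).
\]
\end{corollary}

\section{Discussion}

\subsection{The method, and earlier work}

The only other proof that we know is the one in \cite{CMW}. It starts from Hilb's formula, the asymptotic series of $J_0$, and separate estimates for $P_\ell'$ and $P_\ell''$. It then expands an inverse matrix, a determinant and a Gaussian integral to second order, and multiplies out the results.

Here we first integrate out the radial variable, so that $K_{1,\ell}$ becomes a multiple of the perimeter of an ellipse. The perturbative analysis is then the binomial expansion of one square root. Legendre's equation removes the second derivative, and a single integration of that equation estimates $P_\ell$ and $P_\ell'$ together. The proof of Theorem \ref{thm:main} occupies sections \ref{sec:joint}--\ref{sec:near}. Besides the addition theorem, it uses only Legendre's equation, the explicit series for $P_\ell$, the values of $P_\ell$ and $P_\ell'$ at $0$, and Wallis's formula.

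These devices are individually well known. Berry \cite{Berry} reduced his planar density to an angular integral. A general formula for the expected nodal volume as an average of a norm over directions is given by Stecconi and Todino \cite[Corollary 1.3]{ST}. Writing a zero density through a logarithmic derivative of the covariance is the method of Edelman and Kostlan \cite{EK}. Lemma \ref{lem:crude} uses Sonin's monotonicity argument, and Lemma \ref{lem:osc} is the Liouville--Green derivation of Laplace's formula for $P_\ell$; see \cite[Chapters VII and VIII]{Szego}. Lemma \ref{lem:flat} is a classical expansion of the complete elliptic integral. We include the proofs of all that we use from this list.

\subsection{The error terms}\label{sec:errors}

The following four observations justify the form of Theorem \ref{thm:main}. They rely on the results below, whose notation they use, and play no part in the proofs.

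\smallskip
(a) \emph{One cannot replace $\rho$ by $\psi$ throughout.} Take $t=\pi/2$ and $\ell$ even, so that $\rho=\ell$, $\psi=\pi\ell/2$ and $|\cos\omega|=1$. The replacement changes the contribution of the second term of \eqref{eq:far} by an amount $\asymp\sqrt\ell$, while the later terms contribute $O(1)$. Hence the formula in $\psi$ fails with the remainder $O(\psi^{-3/2}\ell^{-2})$, and even with $O(\ell\psi^{-3/2})$.

\smallskip
(b) \emph{The exponent $3/2$ is sharp.} Take $t=\pi/2$ and $\ell$ odd. Then $p=V''=0$, so Lemma \ref{lem:ellipse} gives $A^2=1-2q^2$ and $B^2=1-2q/\sqrt\lambda$. Lemma \ref{lem:osc} gives $q^2=\frac2{\pi\ell}+O(\ell^{-2})$. Thus
\[
M(A,B)=1-\frac1{\pi\ell}-\frac q{2\sqrt\lambda}+O(\ell^{-2}).
\]
The explicit terms in the bracket of \eqref{eq:far} add up to $1-\frac1{\pi\ell}$, so the remainder has size $\asymp\rho^{-3/2}$ for large $\ell$.

\smallskip
(c) \emph{The logarithm cannot be dropped.} At $\psi=\ell^{-1/2}$, formula \eqref{eq:near} gives
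\[
\frac{2\pi}{\ell}K_{1,\ell}(\psi)-1\sim\frac{\log\ell}{576\,\ell},
\]
which is not $O(\ell^{-1}+\psi^2)$.

\smallskip
(d) \emph{The pole must be excluded from \eqref{eq:near}.} If $\ell$ is even and $t\to\pi$, then $V\to0$ and $V'/\sin t=P_\ell'(\cos t)\to-\lambda/2$. So $B^2\sim2/V$, and $K_{1,\ell}\to\infty$. For example, $K_{1,2}=1/(\pi\sin\theta)$.

\section{Joint distribution of $(T_\ell(x),\nabla T_\ell(x))$}\label{sec:joint}

For $0<t<\pi$ set
\[
p(t)=P_\ell(\cos t),\qquad q=-\frac{p'}{\sqrt\lambda},\qquad V=1-p>0.
\]
Primes on these functions denote derivatives in $t$. Legendre's equation reads
\begin{equation}\label{eq:ode}
p''+p'\cot t+\lambda p=0.
\end{equation}

\subsection{The zero density as a perimeter}

For $A,B\ge0$ let
\[
M(A,B)=\frac1{2\pi}\int_0^{2\pi}\sqrt{A^2\cos^2\alpha+B^2\sin^2\alpha}\;d\alpha .
\]
This is the perimeter of the ellipse with semi-axes $A$ and $B$, divided by $2\pi$.

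\begin{lemma}\label{lem:ellipse}
One has $K_{1,\ell}=\frac{\sqrt\lambda}{2\sqrt2}M(A,B)$, where
\begin{equation}\label{eq:AB}
A^2=\frac1V+\frac2\lambda(\log V)'',\qquad B^2=\frac1V\Big(1-\frac{2V'}{\lambda\sin t}\Big).
\end{equation}
Moreover, $A^2,B^2\le2/V$.
\end{lemma}

\begin{proof}
Let $h=t/2$ be the latitude, and let $D_1=\partial_hT_\ell$ and $D_2=(\cos h)^{-1}\partial_\phi T_\ell$ be the components of the gradient. The two cosines in Proposition \ref{prop:cov} are
\[
\pm\sin h_x\sin h_y+\cos h_x\cos h_y\cos(\phi_x-\phi_y).
\]
In particular, $r_\ell=p(h_x-h_y)-p(h_x+h_y)$ on a meridian. Differentiating at $x=y$, and using $P_\ell'(1)=-p''(0)=\lambda/2$, we get
\[
\E[T_\ell^2]=V,\quad \E[T_\ell D_1]=V',\quad \E[D_1^2]=\frac\lambda2+V'',\quad \E[D_2^2]=\frac\lambda2-\frac{V'}{\sin t}.
\]
Since $r_\ell$ is even in $\phi_x-\phi_y$, the variable $D_2$ is independent of $(T_\ell,D_1)$. Conditioning on $T_\ell=0$ therefore only lowers the variance of $D_1$, by $V'^2/V$. So the conditioned gradient has the law of $\sqrt{\lambda V/2}\,(A\xi_1,B\xi_2)$, where $\xi$ is a standard Gaussian vector in $\R^2$. The direction of $\xi$ is uniform and independent of $\|\xi\|$, and $\E\|\xi\|=\sqrt{\pi/2}$. Inserting this in \eqref{eq:K} gives the formula.

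Finally, by \eqref{eq:image} below, $\sqrt2D_j$ is a difference of two variables of variance $P_\ell'(1)=\lambda/2$. Hence $\E[D_j^2]\le\lambda$, which gives $A^2,B^2\le2/V$.
\end{proof}

\subsection{The variance}

\begin{lemma}\label{lem:taylor}
One has $V=\frac{\lambda t^2}4W(\psi)$, where
\[
W(\psi)=1-c_1\psi^2+c_2\psi^4-\cdots
\]
is an even entire function whose Taylor coefficients are bounded by an absolute constant, and
\[
c_1=\frac1{16}+O(\ell^{-1}),\qquad c_2=\frac1{576}+O(\ell^{-1}).
\]
\end{lemma}

\begin{proof}
The explicit series for $P_\ell$ (see \cite[(4.21.2)]{Szego}) is
\[
V=\sum_{j\ge1}\frac{(-1)^{j-1}\lambda_j}{(j!)^2}\sin^{2j}\frac\psi{2\ell},\qquad \lambda_j=\prod_{k=0}^{j-1}\big(\lambda-k(k+1)\big)\in[0,\lambda^j].
\]
On the complex circle $|\psi|=1$ we have $\lambda|\sin(\psi/2\ell)|^2\le2$. So $W=O(1)$ there, and Cauchy's inequalities bound the coefficients. For $j\le3$ we have $\lambda_j=\ell^{2j}(1+O(\ell^{-1}))$, and these three terms give $c_1=\frac1{4\cdot4}+O(\ell^{-1})$ and $c_2=\frac1{36\cdot16}+O(\ell^{-1})$.
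\end{proof}

Consequently, on an interval $0<\psi\le\psi_0$ with $\psi_0\in(0,1)$ a small absolute constant, the series of $W$, $1/W$ and $\log W$ may be differentiated and truncated with remainders uniform in $\ell$.

\begin{lemma}\label{lem:crude}
For $0<t<\pi$ one has $K_{1,\ell}\ll\ell(1+\rho^{-1})$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:taylor} gives $p^2+q^2=1-\frac{\lambda t^2}4(1+O(\psi^2))$. This is at most $1-\psi^2/8$ for $\psi\le\psi_0$, if $\psi_0$ is small enough. By \eqref{eq:ode},
\[
(p^2+q^2)'=-2q^2\cot t\le0\qquad(0<t\le\pi/2).
\]
As $\rho\le\psi$, it follows that $1-p^2\ge\min(\rho,\psi_0)^2/8$ for $t\le\pi/2$. Both sides are invariant under $t\mapsto\pi-t$, so this holds for all $t$. Now $V\ge(1-p^2)/2$, and $K_{1,\ell}\ll\ell/\sqrt V$ by Lemma \ref{lem:ellipse}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(1): an almost round ellipse}\label{sec:far}

\subsection{Oscillation of the Legendre polynomial}

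\begin{lemma}\label{lem:osc}
For $\rho\ge1$ one has
\[
p+iq=\sqrt{\frac2{\pi\rho}}\,e^{i\omega}+O(\rho^{-3/2}).
\]
\end{lemma}

\begin{proof}
Let $N=\ell+\frac12$ and $u=p\sqrt{\sin t}$. Then \eqref{eq:ode} becomes $u''+N^2u=-u/(4\sin^2t)$. The function $z=(u-iu'/N)e^{-iNt}$ has no zeros, since $u$ and $u'$ have no common zero. It satisfies
\[
|z'|=\frac{|u''+N^2u|}N\le\frac{|z|}{4N\sin^2t}.
\]
Integrating $z'/z$ from $\pi/2$ to $t$ gives $z(t)=z(\pi/2)(1+O(\rho^{-1}))$.

Recall that $P_{2n}(0)=(-1)^n4^{-n}\binom{2n}n$, $P_{2n+1}'(0)=(2n+1)P_{2n}(0)$, and $P_{2n+1}(0)=P_{2n}'(0)=0$. By Wallis's formula, for either parity of $\ell$,
\[
z(\pi/2)\,e^{iN\pi/2}=P_\ell(0)+\frac iNP_\ell'(0)=i^\ell\sqrt{\frac2{\pi\ell}}\,\big(1+O(\ell^{-1})\big).
\]
Since $\rho\le\ell$, we obtain
\[
p+i\Big(\frac{\sqrt\lambda}Nq-\frac{\cot t}{2N}p\Big)=\frac{z(t)e^{iNt}}{\sqrt{\sin t}}=\sqrt{\frac2{\pi\rho}}\,e^{i\omega}\big(1+O(\rho^{-1})\big).
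\]
The real part gives the claim for $p$. The imaginary part then gives it for $q$, because $|\cot t|/N\le\rho^{-1}$ and $\sqrt\lambda/N=1+O(\ell^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}

Let $C$ be a large absolute constant. For $\rho\le C$, the claim says only that $K_{1,\ell}\ll\ell\rho^{-3/2}$, which follows from Lemma \ref{lem:crude}.

Let $\rho>C$, and write $\simeq$ for equality up to $O(\rho^{-3/2})$. By Lemma \ref{lem:osc} we have $p,q=O(\rho^{-1/2})$. Since $V'=\sqrt\lambda\,q$, it follows that $V'/(\lambda\sin t)\simeq0$, and then \eqref{eq:ode} gives $V''/\lambda\simeq p$. So \eqref{eq:AB} becomes
\[
A^2\simeq\frac{1+2p}{1-p}-\frac{2q^2}{(1-p)^2}\simeq1+3p+3p^2-2q^2,\qquad B^2\simeq1+p+p^2.
\]
Thus $A^2\cos^2\alpha+B^2\sin^2\alpha=1+X$, where
\[
X\simeq(p+p^2)(2+\cos2\alpha)-q^2(1+\cos2\alpha).
\]
The averages of $X$ and $X^2$ over $\alpha$ are $\simeq2p+2p^2-q^2$ and $\simeq\frac92p^2$. Averaging $\sqrt{1+X}\simeq1+\frac12X-\frac18X^2$, we find
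\[
M(A,B)\simeq1+p+\frac7{16}p^2-\frac12q^2.
\]
By Lemma \ref{lem:osc},
\[
p\simeq\sqrt{\frac2{\pi\rho}}\cos\omega,\qquad p^2\simeq\frac{1+\cos2\omega}{\pi\rho},\qquad q^2\simeq\frac{1-\cos2\omega}{\pi\rho}.
\]
Substituting these, we obtain \eqref{eq:far} from Lemma \ref{lem:ellipse}. \qed

\section{Proof of Theorem \ref{thm:main}(2): an almost flat ellipse}\label{sec:near}

\begin{lemma}\label{lem:flat}
For $0<\delta\le1$ one has $M(\delta,1)=\frac2\pi\big[1+\frac{\delta^2}2\log\frac1\delta+O(\delta^2)\big]$.
\end{lemma}

\begin{proof}
We have
\[
\frac\pi2M(\delta,1)-1=\int_0^{\pi/2}\Big(\sqrt{\sin^2\alpha+\delta^2\cos^2\alpha}-\sin\alpha\Big)d\alpha .
\]
The integrand is $O(\delta)$ for $\alpha\le\delta$, and is $\frac{\delta^2}{2\alpha}+O(\delta^2+\delta^4\alpha^{-3})$ for $\alpha\ge\delta$. Integrating gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $\psi_0\le\psi\le\pi\ell-1$ we have $\rho\gg1$. So $K_{1,\ell}\ll\ell$ by Lemma \ref{lem:crude}, and \eqref{eq:near} follows.

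Let $\psi\le\psi_0$, and put $\varepsilon=\ell^{-1}+\psi^2$. Substitute $V=\frac{\lambda t^2}4W$ in \eqref{eq:AB}:
\begin{align*}
\frac\lambda{\ell^2}A^2&=\frac4{\psi^2}\Big(\frac1W-1\Big)+2\frac{d^2}{d\psi^2}\log W\\
&=\big[4c_1+4(c_1^2-c_2)\psi^2\big]+\big[-4c_1+(24c_2-12c_1^2)\psi^2\big]+O(\psi^4),\\
\frac\lambda{\ell^2}B^2&=\frac4{\psi^2W}\Big(1-\frac t{\sin t}\big(1-2c_1\psi^2+O(\psi^4)\big)\Big)=8c_1-\frac2{3\ell^2}+O(\psi^2).
\end{align*}
By Lemma \ref{lem:taylor}, $20c_2-8c_1^2=\frac1{288}+O(\ell^{-1})$ and $8c_1=\frac12+O(\ell^{-1})$. Hence
\[
2A^2=\Big(\frac\psi{12}\Big)^2\big(1+O(\varepsilon)\big),\qquad 2B^2=1+O(\varepsilon).
\]
As $|\sqrt{1+s}-1|\le|s|$ for $s\ge-1$, this gives $\sqrt2A=\psi/12+O(\varepsilon)$ and $\sqrt2B=1+O(\varepsilon)$. The function $M$ is homogeneous of degree one, and is $1$-Lipschitz in each variable by the triangle inequality. Lemma \ref{lem:ellipse} therefore yields
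\[
K_{1,\ell}(\psi)=\frac{\sqrt\lambda}4\Big[M\Big(\frac\psi{12},1\Big)+O(\varepsilon)\Big],
\]
and Lemma \ref{lem:flat} gives \eqref{eq:near}.
\end{proof}

\section{Proof of Corollary \ref{cor:length}: the total nodal length}

We use the Kac--Rice formula in the form of \cite[Theorem 2.2]{AAL}. For a centred Gaussian field on an open subset of $\R^2$, with $C^1$ paths and everywhere positive variance, it says that the expected nodal length in any Borel set is the integral of the zero density over that set. In stereographic coordinates it applies to $T_\ell$ on $\{0<\theta<\pi/2\}$. Passing to the spherical metric multiplies both measures by the same conformal factor. Adding the length of the equator, we get
\[
\E[\Lc(T_\ell)]=2\pi+\pi\int_0^\pi K_{1,\ell}(\ell t)\cos\frac t2\,dt .
\]

By \eqref{eq:near}, the range $t\le1/\ell$ contributes $O(1)$. On the remaining range we insert \eqref{eq:far}. Its non-oscillating terms and its remainder give
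\begin{gather*}
\int_{1/\ell}^\pi\cos\frac t2\,dt=2+O(\ell^{-1}),\\
\int_{1/\ell}^\pi\rho^{-1}\cos\frac t2\,dt=\int_{1/\ell}^\pi\frac{dt}{2\ell\sin(t/2)}=\frac{\log\ell}\ell+O(\ell^{-1}),\\
\int_{1/\ell}^\pi\rho^{-3/2}\cos\frac t2\,dt\ll\ell^{-3/2}\int_{1/\ell}^\pi t^{-3/2}(\pi-t)^{-1/2}dt\ll\ell^{-1}.
\end{gather*}
The two oscillating terms have amplitudes
\[
\rho^{-1/2}\cos\frac t2=\Big(\frac{\cot(t/2)}{2\ell}\Big)^{1/2},\qquad \rho^{-1}\cos\frac t2=\frac1{2\ell\sin(t/2)}.
\]
Both are positive, decreasing and $O(1)$ on $[1/\ell,\pi)$. By the second mean value theorem, their integrals against $\cos\omega$ and $\cos2\omega$ are $O(\ell^{-1})$. Altogether,
\[
\E[\Lc(T_\ell)]=\frac{\pi\sqrt\lambda}{2\sqrt2}\Big[2-\frac{\log\ell}{16\pi\ell}\Big]+O(1),
\]
which is the assertion of Corollary \ref{cor:length}. \qed

\appendix

\section{Proof of Proposition \ref{prop:cov}}\label{app}

Let $\widetilde T_\ell=\sqrt{4\pi/(2\ell+1)}\sum_{|m|\le\ell}a_{\ell,m}Y_{\ell,m}$ be the isotropic random spherical harmonic. By the addition theorem, its covariance is $P_\ell(\cos d(x,y))$. Since $Y_{\ell,m}(\overline x)=(-1)^{\ell+m}Y_{\ell,m}(x)$, the definition \eqref{eq:model} says that
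\begin{equation}\label{eq:image}
T_\ell(x)=\frac{\widetilde T_\ell(x)-\widetilde T_\ell(\overline x)}{\sqrt2}.
\end{equation}
Now expand $\E[T_\ell(x)T_\ell(y)]$, and use $d(\overline x,\overline y)=d(x,y)$ and $d(\overline x,y)=d(x,\overline y)$. \qed

\end{document}
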